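\documentclass[a4paper, 12pt]{article}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{makecell}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\renewcommand{\S}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Down}{\mathrm{Down}}
\newcommand{\drift}{\mathrm{drift}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defas}{\coloneqq}

\title{An elementary proof that limit-sure reachability for small memory policies in POMDPs is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

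\begin{document}

\maketitle

\begin{abstract}
    Partially observable Markov decision processes (POMDPs) describe a controller that steers a random system without seeing its exact state.
    Limit-sure reachability is the question of whether the controller can make the probability of missing a target as small as desired.
    Asadi, Chatterjee, Saona, and Shafiee proved that this question is NP-complete for policies with a fixed amount of memory.
    We give a short elementary proof of their theorem.
    Our certificate sorts the states into levels and puts weights on the actions and on the gaps between levels.
    It is checked by one local inequality per state and one for the start.
    The only result that the upper bound imports is that a feasible system of linear inequalities has a solution of polynomial size.
\end{abstract}

\section{Introduction}

\paragraph{MDPs and POMDPs.}
In a Markov decision process (MDP), a controller repeatedly picks an action, and the action and the current state determine the law of the next state.
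In a partially observable MDP (POMDP), the controller sees only an observation, which several states may share~\cite{KLC98}.

\paragraph{Reachability objectives and computational problems.}
The controller wants to visit a target state.
One may ask for a policy that succeeds with at least a given probability (the quantitative problem), for one that succeeds with probability~$1$ (the almost-sure problem), or for a sequence of policies whose success probabilities tend to~$1$ (the limit-sure problem).

\paragraph{Previous results.}
For unrestricted policies, only the almost-sure problem is decidable~\cite{MHC03, GO10}, and it is EXPTIME-complete~\cite{CDH10, BGB12}.

\paragraph{Small-memory policies.}
Bounding the memory makes the almost-sure problem NP-complete~\cite{CCD16}.
Asadi, Chatterjee, Saona, and Shafiee~\cite{ACSS25} showed that the limit-sure problem becomes NP-complete as well.
Their witnesses are \emph{rank policies}, which play each action with probability proportional to an integer power of a small parameter.
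To obtain them, they reduce to a single observation, pass to the field of Puiseux functions by Tarski's principle, and analyze a hierarchy of communicating classes using exit formulas from Solan~\cite{Solan03}.
Their verifier rebuilds this hierarchy by computing minimum directed spanning trees.

\paragraph{Our contributions.}
We reprove the main theorem of~\cite{ACSS25} without any of these tools, together with its extensions to constant memory and to parity objectives.
Table~\ref{Table: comparison} compares the approaches.
The proof also shows that a memoryless value exponentially close to~$1$ must equal~$1$ (Corollary~\ref{Result: threshold}).

\begin{table}[ht]
    \centering
    \small
    \begin{tabular}{|l|c|c|c|}
        \hline
        Proof & Witness comes from & Correctness rests on & Verifier computes \\
        \hline
        \hline
        POMDPs~\cite{ACSS25} & \makecell{Puiseux functions,\\ Tarski's principle} & \makecell{communicating classes,\\ exit graphs} & \makecell{class hierarchy,\\ minimum trees} \\
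        \hline
        Team games~\cite{BHMST26} & \makecell{Puiseux series,\\ Tarski's principle} & \makecell{spanning-forest\\ formula} & minimum forests \\
        \hline
        \textbf{This paper} & \makecell{\textbf{one good}\\ \textbf{policy}} & \textbf{one-step drift} & \makecell{\textbf{sums of}\\ \textbf{two integers}} \\
        \hline
    \end{tabular}
    \caption{Main ingredients of NP upper bounds for limit-sure reachability. All three proofs also bound the size of a solution of a linear system.}
    \label{Table: comparison}
\end{table}

\paragraph{Technical contributions.}
Take one very good policy and sort the states by their discounted value.
The expected one-step change of the value is a sum of upward terms minus a sum of downward terms.
Up to a bounded factor, each term is an action probability times a gap between consecutive values.
The change is positive, so the largest downward term is less than $K$ times the largest upward term, where $K$ depends only on the POMDP.
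Multiplying the $i$-th gap by $K^i$ removes this factor, because upward moves cross higher gaps than downward moves do.
The largest term now points upward.
Raising all probabilities and gaps to a large power makes it outweigh all downward terms together, and drives the success probability to~$1$.
Finally, comparisons between products are linear in the logarithms, so the certificate can be made short.

\paragraph{Related works.}
The closest proof after~\cite{ACSS25} that we know is by Brice, Henzinger, Montaseri, Shafiee, and Thejaswini~\cite{BHMST26}, for teams that play against an opponent.
It keeps Puiseux series, replaces communicating classes by spanning forests, and has further steps to handle the opponent.
Strategies given by powers of a parameter were studied earlier by Frederiksen and Miltersen~\cite{FM13}.

Two of our ingredients are known.
Bounding a value from below by a vector that strictly improves in one step is due to Everett~\cite{Everett57}.
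Rescaling the gaps between consecutive values by increasing factors is used by Asadi, Chatterjee, Ibsen-Jensen, and Totzke~\cite[Section~4]{ACIT26}, who attribute the device to Asadi and Chatterjee~\cite[Lemma~6.10]{AC26}.
In~\cite{ACIT26} the factors are close to~$1$ and absorb rounding errors, in order to approximate values of concurrent games.
Our addition is to use large factors and then take powers of the gaps and the policy together, which turns an approximate guarantee into a proof that the value is exactly~$1$.

\section{Preliminaries}

\paragraph{Notation.}
We write $[k] \defas \{1, \ldots, k\}$, and $\Delta(X)$ for the distributions on a finite set~$X$.
A maximum over the empty set is~$0$.

\paragraph{POMDPs.}
A POMDP $P = (\S, \A, \delta, \Z, o, s_0)$ has finite sets $\S$, $\A$, $\Z$ of states, actions, and observations, a transition function $\delta \colon \S \times \A \to \Delta(\S)$ given as a table, an observation map $o \colon \S \to \Z$, and an initial state~$s_0$.
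We let $p$ be its least positive transition probability, and put
\[
    N \defas |\S| + 1 \,, \qquad K \defas N |\A| / p \,.
\]
Note that $K \ge N \ge 2$.

\paragraph{Policies.}
A \emph{memoryless policy} $\sigma$ gives a distribution $\sigma(z, \cdot) \in \Delta(\A)$ for each $z \in \Z$.
In state $s$, an action $a$ is drawn from $\sigma(o(s), \cdot)$ and the next state is drawn from $\delta(s, a)$.
We write $\PP^\sigma_s$ and $\EE^\sigma_s$ for probability and expectation when this Markov chain starts in~$s$.
A \emph{policy with memory $m$} also keeps a memory state $\mu \in [m]$, initially~$1$.
It draws $a$ from a distribution that depends on $(\mu, o(s))$, and then replaces $\mu$ by $\sigma_u(\mu, o(s), a)$, where $\sigma_u \colon [m] \times \Z \times \A \to [m]$ is its update function.

\paragraph{Limit-sure winning.}
For a target set $T \subseteq \S$, let $\Reach(T)$ be the event that $T$ is visited.
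We call $P$ \emph{limit-sure winning} under a class of policies if $\sup_\sigma \PP^\sigma_{s_0}(\Reach(T)) = 1$, with $\sigma$ ranging over that class.

\section{Computational Complexity}

An example from~\cite{ACSS25} shows that the supremum need not be attained.

\begin{example}[Wait or commit]
    \label{Example: wait}
    Take states $s_0, s_1, \top, \bot$ with a common observation, where $\top$ and $\bot$ are absorbing and $T = \{\top\}$.
    Action $w$ moves $s_0$ to $s_1$ with probability $1/2$ and otherwise changes nothing.
    Action $c$ moves $s_0$ to $\bot$ and $s_1$ to $\top$.
    Playing $c$ with probability $\eps > 0$ succeeds with probability $(1 - \eps) / (1 + \eps)$, while never playing $c$ fails surely.
\end{example}

Our goal is the following theorem.

\begin{theorem}[{\cite[Theorem~1]{ACSS25}}]
    \label{Result: main}
    It is NP-complete to decide, given a POMDP and a target set, whether the POMDP is limit-sure winning under memoryless policies.
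\end{theorem}

After two classical facts, we prove the upper bound, the lower bound, and the extensions, in this order.
Policies are memoryless until Section~\ref{Section: extensions}.

\subsection{Previous Concepts}

\paragraph{Linear inequalities.}
The first fact is the textbook size bound of linear programming.

\begin{theorem}[{\cite[Theorem~10.1]{Schrijver86}}]
    \label{Result: LP}
    If a system $My \ge b$ with rational coefficients has a real solution, then it has a rational solution whose bit length is polynomial in that of $M$ and~$b$.
\end{theorem}

\paragraph{Drift and subsolutions.}
The \emph{drift} of $u \colon \S \to \RR$ at a state $s$ under a policy $\sigma$ is
\[
    \drift^\sigma_s(u) \defas \sum_{a \in \A} \sigma(o(s), a) \sum_{s' \in \S} \delta(s, a)(s') \, \bigl( u(s') - u(s) \bigr) \,.
\]
A \emph{subsolution} for $\sigma$ is a function $u \colon \S \to [0, 1]$ whose drift is strictly positive at every $s \notin T$ with $u(s) > 0$.
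The second fact is the Markov chain case of Everett's characterization~\cite{Everett57}, and we include its proof.

\begin{lemma}
    \label{Result: subsolutions}
    For every policy $\sigma$, the probability $\PP^\sigma_{s_0}(\Reach(T))$ is the supremum of $u(s_0)$ over all subsolutions $u$ for~$\sigma$.
\end{lemma}

\begin{proof}
    The function $h(s) \defas \PP^\sigma_s(\Reach(T))$ equals $1$ on $T$ and has zero drift outside~$T$.
    Let $u$ be a subsolution and let $s$ maximize $u - h$.
    If $u(s) > h(s)$, then $s \notin T$ and $u(s) > 0$, so $u - h$ has positive drift at~$s$.
    This is impossible at a maximum, so $u \le h$.

    Conversely, let $\tau$ be the time of the first visit to $T$, let $0 < \gamma < 1$, and put $u_\gamma(s) \defas \EE^\sigma_s[\gamma^\tau]$, where $\gamma^\infty = 0$.
    For $s \notin T$, conditioning on the first step gives $\drift^\sigma_s(u_\gamma) = (1/\gamma - 1) \, u_\gamma(s)$.
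    So $u_\gamma$ is a subsolution, and $u_\gamma(s_0) \to h(s_0)$ as $\gamma \to 1$.
\end{proof}

\subsection{Upper Bound}

We define certificates and then prove three statements about them.
\begin{enumerate}
    \item One sufficiently good policy yields a certificate (Lemma~\ref{Result: completeness}).
    \item A certificate yields arbitrarily good policies (Lemma~\ref{Result: soundness}).
    \item The existence of a certificate can be decided in NP (Lemma~\ref{Result: size}).
\end{enumerate}

\paragraph{Levels and gaps.}
A \emph{level map} is a function $\ell \colon \S \to \{0, \ldots, k\}$, for a specified $k \in [N]$.
For $i \in [k]$, we think of \emph{gap} $i$ as lying between levels $i - 1$ and~$i$.
We record which actions can carry a state $s$ across which gaps:
\begin{align*}
    \Up(s) &\defas \{ (a, i) : \ell(s) < i \le \ell(s') \text{ for some } s' \text{ with } \delta(s, a)(s') > 0 \} \,, \\
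    \Down(s) &\defas \{ (a, i) : \ell(s') < i \le \ell(s) \text{ for some } s' \text{ with } \delta(s, a)(s') > 0 \} \,.
\end{align*}
For action weights $x \in \RR_{\ge 0}^{\Z \times \A}$ and gap weights $d \in \RR_{> 0}^k$, the largest upward and downward terms at $s$ are
\[
    U_s(x, d) \defas \max_{(a, i) \in \Up(s)} x(o(s), a) \, d_i \,, \qquad
    D_s(x, d) \defas \max_{(a, i) \in \Down(s)} x(o(s), a) \, d_i \,.
\]

These two terms control the drift.
Let $\sigma$ be a policy, let $g \in \RR_{> 0}^k$, and put $u_g(s) \defas \sum_{i \le \ell(s)} g_i$.
A transition changes $u_g$ by the signed sum of the gaps that it crosses, so
\[
    \drift^\sigma_s(u_g) = \sum_{(a, i) \in \Up(s)} \pi_{a, i} \, \sigma(o(s), a) \, g_i \; - \sum_{(a, i) \in \Down(s)} \pi_{a, i} \, \sigma(o(s), a) \, g_i \,,
\]
where $\pi_{a, i} \in [p, 1]$ is the probability that $a$ carries $s$ across gap~$i$.
Each sum has at most $N |\A| = pK$ terms, and hence
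\begin{equation}
    \label{Equation: drift}
    U_s(\sigma, g) - K D_s(\sigma, g) \; \le \; \frac{\drift^\sigma_s(u_g)}{p} \; \le \; K U_s(\sigma, g) - D_s(\sigma, g) \,.
\end{equation}

\paragraph{Certificates.}
A \emph{certificate} consists of a level map $\ell$ and strictly positive weights $x$ and $d$ such that
\begin{align}
    U_s(x, d) &> D_s(x, d) \quad \text{for every } s \notin T \text{ with } \ell(s) > 0 \,, \tag{C1} \label{Equation: local} \\
    \max_{i \le \ell(s_0)} d_i &> \max_{i > \ell(s_0)} d_i \,. \tag{C2} \label{Equation: start}
\end{align}
In words, the largest term at each such state points upward, and the largest gap lies below the initial state.

In Example~\ref{Example: wait}, place $\bot, s_0, s_1, \top$ at levels $0, 1, 2, 3$.
Omitting the observation, the conditions read $x(w) d_2 > x(c) d_1$, $x(c) d_3 > 0$, and $d_1 > \max(d_2, d_3)$.
They hold for $x(w) = 4$, $x(c) = 1$, and $d = (2, 1, 1)$.

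\begin{lemma}
    \label{Result: completeness}
    If some policy $\sigma$ has $\PP^\sigma_{s_0}(\Reach(T)) > 1 - K^{-N}$, then a certificate exists.
\end{lemma}

\begin{proof}
    By Lemma~\ref{Result: subsolutions}, $\sigma$ has a subsolution $u$ with $u(s_0) > 1 - K^{-N}$.
    List the elements of $u(\S) \cup \{0, 1\}$ as $0 = \lambda_0 < \cdots < \lambda_k = 1$, so that $k \le N$.
    Define $\ell$ by $u(s) = \lambda_{\ell(s)}$, and put
    \[
        g_i \defas \lambda_i - \lambda_{i - 1} \,, \qquad d_i \defas K^i g_i \,.
    \]
    Then $u = u_g$.

    Let $s \notin T$ with $\ell(s) > 0$.
    The drift of $u$ at $s$ is positive, so $K U_s(\sigma, g) > D_s(\sigma, g)$ by~\eqref{Equation: drift}.
    Pairs in $\Up(s)$ have $i \ge \ell(s) + 1$ and pairs in $\Down(s)$ have $i \le \ell(s)$.
    Therefore
    \[
        U_s(\sigma, d) \ge K^{\ell(s) + 1} U_s(\sigma, g) > K^{\ell(s)} D_s(\sigma, g) \ge D_s(\sigma, d) \,.
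    \]
    By continuity, $U_s(\sigma, d) > D_s(\sigma, d)$ remains true at all these states when a small enough positive constant is added to every entry of~$\sigma$.
    This gives strictly positive weights $x$ that satisfy~\eqref{Equation: local}.

    The $g_i$ with $i > \ell(s_0)$ sum to $1 - u(s_0) < K^{-N}$, so $d_i < 1$ for all these~$i$.
    All the $g_i$ together sum to~$1$, so some $g_j$ is at least $1/N$, and then $d_j \ge K/N \ge 1$.
    Thus $j \le \ell(s_0)$, and~\eqref{Equation: start} holds.
\end{proof}

For the converse, we take powers of the weights.

\begin{lemma}
    \label{Result: soundness}
    If a certificate exists, then there are policies $\sigma_1, \sigma_2, \ldots$, each giving positive probability to every action, such that $\PP^{\sigma_t}_{s_0}(\Reach(T)) \to 1$.
\end{lemma}

\begin{proof}
    Given a certificate $(\ell, x, d)$, put
    \[
        \sigma_t(z, a) \defas \frac{x(z, a)^t}{\sum_{b \in \A} x(z, b)^t} \,, \qquad
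        g^{(t)}_i \defas \frac{d_i^{\,t}}{\sum_{j \in [k]} d_j^{\,t}} \,, \qquad
        u_t \defas u_{g^{(t)}} \,.
    \]
    Then $u_t$ takes values in $[0, 1]$ and vanishes on level~$0$.
    Let $s \notin T$ with $\ell(s) > 0$.
    All terms at $s$ have the same denominators, so~\eqref{Equation: local} gives
    \[
        \frac{D_s(\sigma_t, g^{(t)})}{U_s(\sigma_t, g^{(t)})} = \left( \frac{D_s(x, d)}{U_s(x, d)} \right)^{t} \longrightarrow 0 \,.
    \]
    For large $t$ all these ratios are below $1/K$, and then $u_t$ is a subsolution for $\sigma_t$ by~\eqref{Equation: drift}.
    By~\eqref{Equation: start}, $g^{(t)}_i \to 0$ for each $i > \ell(s_0)$, so $u_t(s_0) \to 1$.
    The claim follows from Lemma~\ref{Result: subsolutions}.
\end{proof}

To make certificates short, we take logarithms of the weights.

\begin{lemma}
    \label{Result: size}
    Deciding whether a certificate exists is in NP.
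\end{lemma}

\begin{proof}
    Write $x(z, a) = 2^{-r(z, a)}$ and $d_i = 2^{-\rho_i}$.
    The algorithm guesses a level map and integer vectors $r$ and $\rho$ of polynomial bit length.
    It lists the sets $\Up(s)$ and $\Down(s)$, and checks~\eqref{Equation: local} and~\eqref{Equation: start} by adding and comparing exponents.
    This takes polynomial time.

    It remains to see that such integers exist whenever some certificate does.
    Keep the level map of that certificate and, in each of its inequalities, fix a term that attains the left-hand maximum.
    Requiring this term to exceed every term on the right gives at most $N^2 |\A|$ constraints in total, of the forms
    \[
        r(z, b) + \rho_j < r(z, a) + \rho_i \qquad \text{and} \qquad \rho_j < \rho_i \,.
    \]
    This is a feasible system $My > 0$ in $y = (r, \rho)$, with coefficients in $\{-1, 0, 1\}$, and each of its solutions gives a certificate.
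    By scaling, $My \ge \mathbf{1}$ is feasible too.
    Theorem~\ref{Result: LP} provides a rational solution of polynomial bit length, and multiplying it by the product of its denominators gives the required integers.
\end{proof}

With $\eps = 2^{-t}$, the probability $\sigma_t(z, a)$ is proportional to $\eps^{r(z, a)}$.
So the argument also recovers the rank policies of~\cite{ACSS25}.

\subsection{Lower Bound}

We use the reduction from 3-SAT~\cite{Karp72} given in~\cite{ACSS25}; reductions of this kind go back to Littman~\cite{Littman94}.
Rounding a policy to its most likely actions replaces the appeal to Kuhn's theorem in~\cite{ACSS25}.

\begin{proposition}
    \label{Result: hardness}
    Limit-sure winning under memoryless policies is NP-hard.
\end{proposition}

\begin{proof}
    Take a formula with $q$ clauses of three literals each.
    The states are $s_0$, absorbing states $\top$ and $\bot$, and \emph{literal states} $(j, i) \in [q] \times [3]$.
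    The target is $\{\top\}$, and the actions are \emph{true} and \emph{false}.
    The observation of $(j, i)$ is the variable in the $i$-th literal of clause~$j$, and the other states have observations of their own.
    From $s_0$, every action leads to $(j, 1)$ for a uniformly random~$j$.
    From $(j, i)$, an action leads to $\top$ if it makes the literal true, and to $(j, i + 1)$ otherwise, where $(j, 4)$ means~$\bot$.

    Playing a satisfying assignment reaches $\top$ surely.
    Suppose instead that the formula is unsatisfiable.
    Given any policy, assign to each variable a truth value that is played with probability at least $1/2$ on that observation.
    This assignment falsifies some clause, and the policy reaches $\bot$ through that clause with probability at least $1/(8q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Result: main}]
    By Lemmas~\ref{Result: completeness} and~\ref{Result: soundness}, a POMDP is limit-sure winning under memoryless policies exactly when it has a certificate.
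    Lemma~\ref{Result: size} gives membership in NP, and Proposition~\ref{Result: hardness} gives hardness.
\end{proof}

\subsection{Extensions}
\label{Section: extensions}

Lemma~\ref{Result: completeness} needs only one policy, so together with Lemma~\ref{Result: soundness} it gives an explicit threshold.

\begin{corollary}
    \label{Result: threshold}
    The supremum of $\PP^\sigma_{s_0}(\Reach(T))$ over memoryless policies is either $1$ or at most $1 - K^{-N}$.
\end{corollary}

The next two statements are from~\cite{ACSS25}, as are the ideas of guessing the update function and the supports.
For hardness, we add a gadget that keeps the memory occupied.

\begin{corollary}
    \label{Result: memory}
    For every fixed $m \ge 1$, limit-sure winning under policies with memory $m$ is NP-complete.
    Membership in NP also holds when $m$ is part of the input, written in unary.
\end{corollary}

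\begin{proof}
    \emph{Membership.}
    Guess $\sigma_u$ and form the product POMDP on $\S \times [m]$, with initial state $(s_0, 1)$ and target $T \times [m]$.
    State $(s, \mu)$ has observation $(o(s), \mu)$, and action $a$ moves it to $(s', \sigma_u(\mu, o(s), a))$ with probability $\delta(s, a)(s')$.
    The memoryless policies of the product are exactly the policies of $P$ with update function $\sigma_u$.
    There are finitely many update functions, so $P$ is limit-sure winning with memory $m$ exactly when some product is limit-sure winning under memoryless policies.
    Now apply Theorem~\ref{Result: main}.

    \emph{Hardness.}
    Take $m$ copies of the POMDP of Proposition~\ref{Result: hardness}, sharing $\top$ and $\bot$, and a new initial state that moves to the start of a uniformly random copy.
    The start of copy $e$ has its own observation~$e$, while literal states show only their variable.
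    Add actions $1, \ldots, m$, which make no literal true.
    Add states $Q_1, \ldots, Q_m$ with one common new observation; at $Q_e$, action $e$ leads to $\top$ and all others lead to~$\bot$.
    Finally, divert every transition into a literal state of copy $e$ to $Q_e$ with probability~$1/2$.

    If the formula is satisfiable, the controller wins surely by storing $e$, playing a satisfying assignment, and answering $e$ at~$Q_e$.

    Conversely, suppose that some policy $\sigma$ with memory $m$ fails with probability less than $(p / |\A|)^5$, where $p$ and $\A$ refer to the new POMDP.
    Let $\sigma'$ be a deterministic policy with the same update function that always plays a most likely action of~$\sigma$.
    Every play is absorbed within five steps, so a path to $\bot$ under $\sigma'$ would have probability at least $(p / |\A|)^5$ under~$\sigma$.
    Hence $\sigma'$ never reaches~$\bot$.
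    Let $f(\mu)$ be its action at the states $Q_e$ when its memory is~$\mu$.
    Every $Q_e$ is reached with positive probability, so $f$ is a permutation of~$[m]$.
    Whenever a literal state of copy $1$ can be entered with memory $\mu$, so can $Q_1$, which forces $\mu = f^{-1}(1)$.
    Thus, on the literal states of copy~$1$, the action of $\sigma'$ depends only on the variable.
    Since $\bot$ is avoided, these actions make a literal true in every clause, and the formula is satisfiable.
\end{proof}

A \emph{parity objective} assigns an integer priority to each state, and a play wins if the least priority that occurs infinitely often is even.
Limit-sure winning is defined as before, with this event in place of $\Reach(T)$.

\begin{corollary}
    For every fixed $m \ge 1$, limit-sure winning for parity objectives under policies with memory $m$ is NP-complete.
\end{corollary}

\begin{proof}
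    For hardness, give $\top$ priority $2$ and all other states priority $1$ in the reduction above.
    For membership, the product construction lets us assume $m = 1$.

    Let $B = (B_z)_{z \in \Z}$ be a family of nonempty sets of actions.
    All policies whose supports are exactly $B$ induce the same graph on~$\S$.
    Let $T_B$ be the union of its bottom strongly connected components whose least priority is even.
    A finite Markov chain almost surely enters a bottom component and visits all its states infinitely often.
    So, under these policies, the parity objective has the same probability as $\Reach(T_B)$.
    Obtain $P_B$ from $P$ by letting, at each observation $z$, all actions outside $B_z$ behave like one fixed action in~$B_z$.

    If $P$ is limit-sure winning for parity, then it is so with a single family $B$, since there are finitely many.
    Then $P_B$ with target $T_B$ has a certificate by Lemma~\ref{Result: completeness}.
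    Conversely, given such a certificate, the policies of Lemma~\ref{Result: soundness} play every action of~$P_B$.
    They therefore induce the same Markov chains as policies of $P$ with supports exactly $B$, and $P$ is limit-sure winning for parity.
    It now suffices to guess $B$, compute $T_B$, and apply Lemma~\ref{Result: size}.
\end{proof}

\section{Conclusion and Future Work}

Limit-sure reachability with small memory has a local certificate.
It is read off one good policy by rescaling gaps, and it produces arbitrarily good policies by taking powers.
Written in terms of levels and exponents, conditions~\eqref{Equation: local} and~\eqref{Equation: start} form a Boolean combination of linear inequalities of polynomial size.
This gives a candidate for the solver encodings asked for in~\cite{ACSS25}, whose practical performance remains to be tested.

\end{document}
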